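\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs,mathtools,amsmath,amssymb,bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\M}{{\sf M}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{\operatorname{lip}_a}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{Step #1:} \emph{#2}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
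\newtheorem{remark}[theorem]{Remark}

\title{Decomposition of integral metric currents into length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every locally integral \(k\)-current in a complete metric space is a sum of indecomposable components, with no cancellation of mass or of boundary mass, and that each component is carried by a canonical set which is a complete length space for its own intrinsic distance. On this length space the component is again a locally integral current, with full support and with the same mass and boundary mass. This is a counterpart, in every dimension, of the representation of integral \(1\)-currents by simple curves parametrised by arc-length. As an application, we show that passing from a complete distance to the induced length distance changes neither the integral currents nor their masses.
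\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The integral currents of Ambrosio and Kirchheim \cite{AK} play the role of oriented surfaces in an arbitrary complete metric space \((\X,\sfd)\). A smooth surface splits into connected components, and each component is a length space once distances are measured along the surface. It is natural to ask how much of this picture survives for currents.

Two facts, stated by Federer in Euclidean spaces \cite[4.2.25]{Fed}, were proved in complete metric spaces by Bonicatto, Del Nin and Pasqualetto \cite[Theorems 3.2 and 5.3]{BDP}; see also the earlier \cite[Appendix A]{Por}.
\begin{itemize}
\item[(i)] An integral \(k\)-current \(T\) is a countable sum of indecomposable currents \(T_i\), and the normal mass \({\sf N}(T)=\M(T)+\M(\partial T)\) equals \(\sum_i{\sf N}(T_i)\).
\item[(ii)] When \(k=1\), each \(T_i\) is the image of an interval or of a circle under an injective, length-preserving map.
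\end{itemize}
Later, Goldman and Merlet \cite{GM} obtained a variant of (i) for normal rectifiable chains in \(\R^n\) with coefficients in a normed group, where the components are restrictions to Borel sets. They suggested that a metric version should hold. Ambrosio, Renzi and Vitillaro \cite{ARV} represented \(1\)-currents which are only locally normal as superpositions of curves, extending \cite{PS1,PS2}. For \(k\geq2\), these results give no description of the components comparable to (ii). They do not even say whether two typical points of a component can be joined by a curve. Connectedness results are available in neighbouring settings: for varifolds with critically integrable mean curvature \cite[Theorem 14.2]{Men}, and for sets of finite perimeter \cite{BLP}.

The purpose of this paper is to strengthen (i) by a conclusion of type (ii) in every dimension, and at the same time to remove the assumption of finite mass. Given \(\Y\subseteq\X\), let \(\ell_\Y(x,y)\) be the infimum of the lengths of the curves in \(\Y\) joining \(x\) to \(y\). Our main result, Theorem \ref{thm:main}, says the following for every \emph{locally} integral \(k\)-current \(T\), with \(k\geq1\).
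\begin{itemize}
\item[(A)] \(T\) is a countable sum of indecomposable currents \(T_i\), with
\[
\|T\|=\sum_i\|T_i\|,\qquad\|\partial T\|=\sum_i\|\partial T_i\|.
\]
\item[(B)] Each \(T_i\) determines a Borel set \(\Y_i\subseteq\spt T_i\), its \emph{intrinsic support}, such that \((\Y_i,\ell_{\Y_i})\) is a complete, separable length space. The current \(T_i\) is the image, under the inclusion, of a locally integral current on \((\Y_i,\ell_{\Y_i})\) which has full support and the same mass and boundary mass measures as \(T_i\).
\item[(C)] There is a set of full \(\|T_i\|\)-measure any two points of which are joined by a Lipschitz curve spending zero length in any prescribed \(\|T_i\|\)-negligible set.
\end{itemize}
As in (ii), the inclusion of \((\Y_i,\ell_{\Y_i})\) into \(\X\) is injective and length-preserving. Unlike in (ii), for \(k\geq2\) the space \(\Y_i\) may be non-compact even if the mass is finite, and it cannot be replaced by \(\spt T_i\), which need not be path-connected. The theorem also holds for rectifiable, locally normal currents with real multiplicities, with indecomposability understood as in \cite{GM}. In particular, it gives the counterpart of the theorem of Goldman and Merlet for real metric currents.

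For (A) we extract components greedily, as in \cite{Fed} and \cite[Section 4]{BDP}. As in \cite{GM} we use monotone limits instead of compactness, and as in \cite{ARV} we measure pieces with a weight. The isoperimetric inequality in Banach spaces used in \cite{BDP} is replaced by a local argument, based on the Sobolev inequality in \(\R^k\).

Most of the work goes into (B) and (C). The distance \(\ell_\Y\) may induce a finer topology than \(\sfd\), and an integral current need not remain one when the distance is increased (cf.\ \cite{PeS}). We first show that intrinsic and ambient distances are comparable on countably many sets which carry the current. This combines the maximal function estimate for slices \cite[Section 7]{AK} with the idea, due to Semmes \cite[Theorem 17.1]{Che}, of producing curves by testing a Poincar\'e-type inequality with a distance function. Curves were previously extracted from higher-dimensional currents, by slicing, in the rigidity results \cite{BCS,DP}. We then let the current act on \(\ell_\Y\)-Lipschitz functions by approximation, in the spirit of Ikonen's pushforward under Sobolev maps defined on Riemannian manifolds \cite{Iko}. Both steps rely on the density in energy of Lipschitz functions \cite{AGS,EB}.

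We give two applications. Corollary \ref{cor:length} states that a complete metric space and its induced length space have the same integral currents, with the same masses. Corollary \ref{cor:one} extends (ii) to infinite mass, where half-lines and lines also appear.

\subsubsection*{Structure of the paper}
Section \ref{sec:reminder} fixes the notation and states the results that we quote. Section \ref{sec:decomp} proves (A). In Section \ref{sec:support} we introduce the intrinsic support and prove (C). In Section \ref{sec:lift} we prove (B) and state the main theorem. Section \ref{sec:appl} contains the applications.

\section{Reminder on local metric currents}\label{sec:reminder}
Throughout, \((\X,\sfd)\) is a complete metric space and \(k\geq1\). We adopt the set-theoretic convention of \cite{AK,BDP}, under which finite Borel measures on complete metric spaces are tight. Supports of currents are then separable. A current supported in a closed set can be regarded as a current on that set (cf.\ \cite[Lemma 2.9]{BDP}). Hence, when a single current is studied, we may and do assume that \(\X\) is separable.

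\subsection{Main classes of local currents}
We write \(\LIP(\X)\), \(\LIP_b(\X)\) and \(\LIP_{bs}(\X)\) for the Lipschitz functions, the bounded ones, and those with bounded support. Following \cite{LW} (see also \cite[Section 2]{ARV}), a \textbf{local \(k\)-current} is a multilinear functional \(T(f,\pi)=T(f,\pi_1,\ldots,\pi_k)\) on \(\LIP_{bs}(\X)\times\LIP(\X)^k\) with three properties:
\begin{itemize}
\item it is continuous under pointwise convergence of the \(\pi_i\) with bounded Lipschitz constants;
\item it vanishes if some \(\pi_i\) is constant on \(\{f\neq0\}\) (\textbf{locality});
\item \(|T(f,\pi)|\leq\prod_i\Lip(\pi_i)\int|f|\,\d\mu\) for some Borel measure \(\mu\) that is finite on bounded sets.
\end{itemize}
The least such \(\mu\) is denoted by \(\|T\|\). The functional is alternating in the \(\pi_i\), and it extends to \(f\in L^1(\|T\|)\) with the same properties. This defines the restrictions \(T\llcorner A\) and \(T\llcorner f\). It also defines the pushforward under any Lipschitz map for which preimages of bounded sets have finite \(\|T\|\)-measure. The currents of \cite{AK} are those with \(\M(T)\coloneqq\|T\|(\X)<\infty\).

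The boundary is \(\partial T(f,\pi)\coloneqq T(\chi,f,\pi)\), where \(\chi\in\LIP_{bs}(\X)\) equals \(1\) on \(\spt f\). If \(\partial T\) is a local current, then \(T\) is \textbf{locally normal} and we set
\[
\mu_T\coloneqq\|T\|+\|\partial T\|.
\]
We call \(T\) \textbf{rectifiable}, or \textbf{integer-rectifiable}, if its restrictions to bounded Borel sets are so in the sense of \cite{AK}. It is \textbf{locally integral} if it is integer-rectifiable and locally normal. The group \(\mathscr I_k(\X)\) of integral currents consists of the locally integral currents with \(\mu_T(\X)<\infty\).

By \cite[Lemma 4.1 and Theorem 4.5]{AK}, a rectifiable \(T\) is concentrated on countably many sets \(F=\varphi(K)\), where \(K\subseteq\R^k\) is compact, \(\varphi\) is bi-Lipschitz, and \(T\llcorner F=\varphi_\#\cur\theta\) for some \(\theta\in L^1(\R^k)\) vanishing outside \(K\). After rescaling \(K\), we extend \(\varphi^{-1}\) to a map \(\pi\colon\X\to\R^k\) with \(1\)-Lipschitz components. We call \((F,\varphi,\theta,\pi)\) a \textbf{chart} of \(T\).

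\begin{definition}[Pieces and indecomposability]
A locally normal current \(S\) is a \textbf{piece} of a locally normal current \(T\) if \(\mu_T=\mu_S+\mu_{T-S}\). A locally integral \(T\) is \textbf{indecomposable} if \(0\) and \(T\) are its only locally integral pieces. A locally normal \(T\) is \textbf{set-indecomposable} if \(0\) and \(T\) are its only pieces of the form \(T\llcorner A\), with \(A\) Borel.
\end{definition}
By subadditivity, additivity of \(\mu\) is equivalent to additivity of the mass and boundary mass measures separately. When \(\mu_T\) is finite, it is equivalent to additivity of \(\sf N\), so these are the notions used in \cite{BDP} and \cite{GM}. An indecomposable current is set-indecomposable.

\subsection{Basic estimates}
Let \(\lip f(x)\coloneqq\inf_{r>0}\Lip(f|_{B(x,r)})\). By locality and McShane's theorem, \(|T(\1_Af,\pi)|\leq\prod_i\Lip(\pi_i|_A)\int_A|f|\,\d\|T\|\) for every Borel set \(A\). Summing over finer and finer partitions gives
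\begin{equation}\label{eq:lip}
|T(f,\pi)|\leq\int|f|\prod_i\lip\pi_i\,\d\|T\|.
\end{equation}
For \(f\in\LIP_{bs}(\X)\), \(h\in\LIP(\X)\) and \(\pi\in\LIP(\X)^{k-1}\), the product rule \cite[Theorem 3.5]{AK} reads
\begin{equation}\label{eq:leibniz}
\partial T(fh,\pi)=T(f,h,\pi)+T(\1_{\spt f}h,f,\pi).
\end{equation}
From now on, \(c\) denotes a constant depending only on \(k\).

\begin{lemma}\label{lem:basic}
Let \(T\) be a locally normal \(k\)-current and let \(f\in\LIP_{bs}(\X)\). For all \(\pi,\pi'\in\LIP(\X)^k\),
\begin{equation}\label{eq:diff}
|T(f,\pi)-T(f,\pi')|\leq\big(\sup|f|+\Lip(f)\big)\sum_i\int_{\spt f}|\pi_i-\pi'_i|\prod_{j\neq i}(\lip\pi_j+\lip\pi'_j)\,\d\mu_T.
\end{equation}
If the \(\pi_i\) are \(1\)-Lipschitz, then \(\pi_\#(T\llcorner f)=\cur u\) with \(u\in{\rm BV}(\R^k)\), and
\begin{equation}\label{eq:BV}
|Du|\leq c\,\pi_\#\big(|f|\,\|\partial T\|+\lip f\,\|T\|\big).
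\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:diff}, change one entry at a time, apply \eqref{eq:leibniz} with \(h=\pi_i-\pi'_i\), and use \eqref{eq:lip}. The same two formulas give \(\|\partial(T\llcorner f)\|\leq|f|\,\|\partial T\|+\lip f\,\|T\|\). Then \eqref{eq:BV} follows, because a normal \(k\)-current in \(\R^k\) has the form \(\cur u\) with \(|Du|=\|\partial\cur u\|\), see \cite[Theorem 3.7]{AK}.
\end{proof}

\subsection{Curves and intrinsic distances}
Unless otherwise stated, curves are Lipschitz and defined on compact intervals. For \(Z\subseteq\X\), the \textbf{intrinsic distance} \(\ell_Z(x,y)\in[0,\infty]\) is the infimum of the lengths \(\ell(\gamma)\) of the curves contained in \(Z\) which join \(x\) to \(y\). If \(\ell_Z\) is finite, then \((Z,\ell_Z)\) is a length space and its inclusion into \(\X\) preserves lengths.

We say that a curve \textbf{runs in} \(E\subseteq\X\) if its arc-length parametrisation lies in \(E\) at almost every time. Constant curves run in every set. For \(x,y\in\X\), in the spirit of \cite{DCP}, we set
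\[
\sfd_E(x,y)\coloneqq\inf\big\{\ell(\gamma)\,:\,\gamma\text{ joins }x\text{ to }y\text{ and runs in }E\big\}\in[0,\infty].
\]
This extended distance does not change if a countable set is added to \(E\). If \(E\) is Borel, then the curves running in \(E\) form a Borel subset of \(C([0,1];\X)\). Hence the sets \(\{\sfd_E(x,\cdot)<t\}\) are analytic, and \(\sfd_E(x,\cdot)\) is universally measurable.

We write \(\cur\gamma(f,h)\coloneqq\int(f\circ\gamma)(h\circ\gamma)'\,\d t\) for the current induced by a curve.

\begin{theorem}[Superposition principle \cite{PS1,PS2}]\label{thm:PS}
For every normal \(1\)-current \(R\) there is a finite Borel measure \(\eta\) on the space of curves \([0,1]\to\X\), modulo reparametrisation, such that \(R=\int\cur\gamma\,\d\eta(\gamma)\) and \(\M(R)=\int\ell(\gamma)\,\d\eta(\gamma)\).
\end{theorem}
The inequality \(\|R\|\leq\int\gamma_\#(|\dot\gamma|\Leb^1)\,\d\eta(\gamma)\) is then an equality, since the total masses agree. Thus, if a Borel set \(E\) carries \(\|R\|\), then \(\eta\)-a.e.\ curve runs in \(E\).

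\subsection{Approximation by Lipschitz functions}
A Borel function \(\rho\colon\X\to[0,\infty]\) is an \textbf{upper gradient} of \(g\) if \(|g(\gamma(1))-g(\gamma(0))|\leq\int_\gamma\rho\,\d s\) for every curve \(\gamma\colon[0,1]\to\X\).

\begin{theorem}[Density in energy {\cite{AGS}, \cite[Theorem 1.1]{EB}}]\label{thm:EB}
Let \(\X\) be complete and separable, let \(m\) be a finite Borel measure with full support, and let \(1<p<\infty\). Suppose that \(g\in L^p(m)\) has an upper gradient in \(L^p(m)\), and let \(G\) be its minimal \(p\)-weak upper gradient. Then there are \(g^n\in\LIP_{bs}(\X)\) with \(g^n\to g\) and \(\lip g^n\to G\) in \(L^p(m)\).
\end{theorem}
We need only two properties of \(G\). It is a.e.\ bounded by every upper gradient of \(g\) in \(L^p(m)\), and it vanishes a.e.\ on each level set of \(g\); see \cite[Section 6.3]{HKST}.

\begin{corollary}\label{cor:approx}
Let \(\X\) be complete and separable, \(E\subseteq\X\) Borel, and \(1<p<\infty\). Let \(m\) be a finite Borel measure concentrated on the union of \(E\) and a countable set. Let \(g\colon\X\to[a,b]\) be \(m\)-measurable, with \(|g(x)-g(y)|\leq L\,\sfd_E(x,y)\) whenever \(\sfd_E(x,y)<\infty\). Then there are Lipschitz functions \(g^n\colon\X\to[a,b]\) and functions \(G^n\geq\lip g^n\) such that
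\[
g^n\to g,\qquad G^n\to G\qquad\text{in }L^p(m),
\]
where \(0\leq G\leq L\), and \(G=0\) holds \(m\)-a.e.\ on each level set of \(g\).
\end{corollary}
\begin{proof}
Choose a countable dense set \(D\) such that \(m\) is concentrated on \(E\cup D\). Add to \(m\) a finite measure concentrated on \(D\), with an atom at each of its points. The function equal to \(L\) on \(E\cup D\) and to \(\infty\) elsewhere is a \(p\)-integrable upper gradient of \(g\). Apply Theorem \ref{thm:EB} and truncate the approximating functions at the levels \(a\) and \(b\).
\end{proof}

\section{Decomposition of local currents}\label{sec:decomp}
Fix a rectifiable, locally normal \(k\)-current \(T\). We treat two cases at once:
\begin{itemize}
\item[(a)] \(T\) is locally integral, and a piece is called \textbf{admissible} if it is locally integral;
\item[(b)] a piece of a current is called \textbf{admissible} if it is a restriction of that current to a Borel set.
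\end{itemize}
We write \(R\preceq S\) if \(R\) is an admissible piece of \(S\). This relation is transitive by subadditivity of \(\mu\), and \(R\preceq S\) implies \(S-R\preceq S\). A \textbf{decomposition} of \(S\) is an at most countable family \(S_i\preceq S\) with \(\mu_S=\sum_i\mu_{S_i}\) and \(S=\sum_iS_i\). The last series and its boundary converge in mass on bounded sets.

Choose a Borel function \(w\colon\X\to(0,1]\), bounded away from \(0\) on bounded sets, with \(\int w\,\d\mu_T<\infty\). For \(S\preceq T\) put
\[
\nu(S)\coloneqq\int w\,\d\mu_S.
\]
This quantity is finite, additive on decompositions, and positive unless \(S=0\).

\begin{lemma}[Exhaustion]\label{lem:exhaust}
Let \(S\preceq T\), and let \(\mathcal C\) be a family of non-zero currents. Suppose that every non-zero \(R\preceq S\) has an admissible piece in \(\mathcal C\). Then \(S\) has a decomposition into elements of \(\mathcal C\).
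\end{lemma}
\begin{proof}
Set \(R_0\coloneqq S\). As long as \(R_n\neq0\), choose \(S_{n+1}\in\mathcal C\) with \(S_{n+1}\preceq R_n\) and
\[
\nu(S_{n+1})\geq\tfrac12\sup\{\nu(U)\,:\,U\in\mathcal C,\ U\preceq R_n\},
\]
and set \(R_{n+1}\coloneqq R_n-S_{n+1}\). If the process stops, we are done. Otherwise \(\sum_n\mu_{S_n}\leq\mu_S\), so \(R_n\) converges to a locally normal current \(R\), with \(\mu_{R_n-R}\leq\sum_{i>n}\mu_{S_i}\). Letting \(N\to\infty\) in \(\mu_{R_n}=\mu_{R_N}+\sum_{n<i\leq N}\mu_{S_i}\), we get
\[
\mu_{R_n}=\mu_R+\sum_{i>n}\mu_{S_i}.
\]
Thus \(R\) is a piece of every \(R_n\). It is admissible: in case (a) because integer-rectifiability passes to limits in mass, and in case (b) because the \(R_n\) are restrictions of \(S\) to a decreasing sequence of sets.

If \(R\neq0\), pick \(U\in\mathcal C\) with \(U\preceq R\). Then \(\nu(S_n)\geq\nu(U)/2\) for all \(n\), which contradicts \(\sum_n\nu(S_n)<\infty\). Hence \(R=0\).
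\end{proof}

\begin{lemma}[Every decomposition has a big element]\label{lem:big}
For each non-zero \(S\preceq T\) there is \(\varepsilon>0\) such that every decomposition \((S_i)_i\) of \(S\) satisfies \(\sup_i\nu(S_i)>\varepsilon\).
\end{lemma}
\begin{proof}
Take a chart \((F,\varphi,\theta,\pi)\) of \(S\) with \(\theta\neq0\). Shrinking \(F\), we may assume that \(|\theta|\geq a\) on \(\varphi^{-1}(F)\) for some \(a\in(0,1]\). Since \(F\) is compact, there is \(\chi\in\LIP_{bs}(\X)\) with \(\1_F\leq\chi\leq1\) and
\[
\int_{\X\setminus F}\chi\,\d\|S\|\leq\tfrac12\|\theta\|_{L^1}.
\]
Below, \(C\) denotes constants which do not depend on the decomposition.

Write \(\pi_\#(S_i\llcorner F)=\cur{\theta_i}\) and \(\pi_\#(S_i\llcorner\chi)=\cur{u_i}\). Then \(\theta=\sum_i\theta_i\) and \(\|u_i-\theta_i\|_{L^1}\leq\int_{\X\setminus F}\chi\,\d\|S_i\|\). In case (a) the function \(\theta_i\) is integer-valued, and in case (b) it is the product of \(\theta\) and a characteristic function. In both cases \(|\theta_i|\geq a\) on \(H_i\coloneqq\{\theta_i\neq0\}\), whence
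\[
\Leb^k(H_i)\leq a^{-1}\|S_i\|(F)\leq C\nu(S_i).
\]
The H\"older and Sobolev inequalities, together with \eqref{eq:BV}, give
\[
\int_{H_i}|u_i|\,\d\Leb^k\leq c\,\Leb^k(H_i)^{1/k}|Du_i|(\R^k)\leq C\nu(S_i)^{1+1/k}.
\]
Summing over \(i\), we obtain
\[
\|\theta\|_{L^1}\leq\sum_i\|\theta_i\|_{L^1}\leq\tfrac12\|\theta\|_{L^1}+C\nu(S)\sup_i\nu(S_i)^{1/k},
\]
and the claim follows.
\end{proof}

\begin{theorem}[Decomposition of local currents]\label{thm:decomp}
Every locally integral \(k\)-current has a decomposition into indecomposable currents. Every rectifiable, locally normal \(k\)-current \(T\) has a decomposition into set-indecomposable currents of the form \(T\llcorner A_i\).
\end{theorem}
\begin{proof}
Call a non-zero current an atom if it has no admissible pieces other than \(0\) and itself. By Lemma \ref{lem:exhaust}, it suffices to show that every non-zero \(S\preceq T\) has an atom among its admissible pieces.

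Suppose that some \(S\) has none. Then every non-zero \(R\preceq S\) splits into two non-zero admissible pieces, one of which has at most half the value of \(\nu\). Iterating, we see that \(R\) has a non-zero admissible piece \(U\) with \(\nu(U)\leq\varepsilon\), where \(\varepsilon\) is given by Lemma \ref{lem:big} for \(S\). By Lemma \ref{lem:exhaust}, \(S\) has a decomposition into such pieces. This contradicts Lemma \ref{lem:big}.
\end{proof}

\section{The intrinsic support of a current}\label{sec:support}
In this section we construct the length space which carries a component. The key point is the following estimate. Note that its sets and constants do not depend on \(E\).

\begin{lemma}[Short curves between good points]\label{lem:key}
Let \(T\) be a rectifiable, locally normal \(k\)-current. Then there are countably many compact sets \(F_n=\spt(\|T\|\llcorner F_n)\), whose union \(\Sigma\) carries \(\|T\|\), and constants \(C_n\) with the following property. For every Borel set \(E\) with \(\|T\|(\X\setminus E)=0\),
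\begin{equation}\label{eq:key}
\sfd_E(x,x')\leq C_n\,\sfd(x,x'),\quad\text{ for all }x,x'\in F_n.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to work in one chart \((F,\varphi,\theta,\pi)\).

\step{1}{The good sets.}
For \(j\geq1\) let \(\chi_j\coloneqq(1-j\,\sfd(\cdot,F))^+\), and let \(U\coloneqq\{\sfd(\cdot,F)\leq1\}\). Consider the finite measures
\[
\lambda\coloneqq\pi_\#(\mu_T\llcorner U),\qquad\beta_j\coloneqq\pi_\#\big(\chi_j\|T\|\llcorner(\X\setminus F)\big)
\]
on \(\R^k\). Let \(\mathcal M\) be the centred Hardy--Littlewood maximal operator. The \(\beta_j\) decrease and their total masses tend to \(0\). By the weak-type inequality, \(\mathcal M\beta_j\searrow0\) and \(\mathcal M\lambda<\infty\) almost everywhere. Let \(A_j\) be the set of Lebesgue points \(z\in\varphi^{-1}(F)\) of \(\theta\) such that
\[
|\theta(z)|\geq1/j,\qquad\mathcal M\beta_j(z)\leq|\theta(z)|/4,\qquad\mathcal M\lambda(z)\leq j.
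\]
The sets \(A_j\) cover almost all of \(\{\theta\neq0\}\), so the sets \(\varphi(A_j)\) cover \(\|T\|\)-almost all of \(F\).

\step{2}{A two-point inequality for Lipschitz functions.}
Fix distinct \(z,z'\in A_j\), labelled so that \(|\theta(z)|\geq|\theta(z')|\). Put \(x\coloneqq\varphi(z)\), \(x'\coloneqq\varphi(z')\), \(r\coloneqq|z-z'|\), \(r_i\coloneqq2^{1-i}r\), and
\[
\kappa\coloneqq\sum_{i\geq0}r_i^{1-k}\big(\1_{B(z,r_i)}+\1_{B(z',r_i)}\big).
\]
The bounds on \(\mathcal M\lambda(z)\) and \(\mathcal M\lambda(z')\) give
\begin{equation}\label{eq:kappa}
\int\kappa\,\d\lambda\leq cjr.
\end{equation}

Let \(h\colon\X\to[0,1]\) be Lipschitz, and write \(\pi_\#(T\llcorner\chi_jh)=\cur u\). Denote by \(u_B\) the mean of \(u\) over a ball \(B\). If \(B\) has radius \(s\) and \(B'\subseteq B\) has radius \(s/2\), the Poincar\'e inequality gives \(|u_{B'}-u_B|\leq cs^{1-k}|Du|(B)\). We apply this along the chain
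\[
B(z,r_i)\subseteq\cdots\subseteq B(z,r_0)\supseteq B(z',r_1)\supseteq\cdots\supseteq B(z',r_i).
\]
Since \(\lip(\chi_jh)\leq(j+\lip h)\1_U\), the estimates \eqref{eq:BV} and \eqref{eq:kappa} yield, for all \(i\geq1\),
\[
|u_{B(z,r_i)}-u_{B(z',r_i)}|\leq c\int\kappa\,\d|Du|\leq cj^2r+c\int_U(\lip h)\,\kappa\circ\pi\,\d\|T\|.
\]
On the other hand, splitting \(T\) into \(T\llcorner F\) and \(T\llcorner(\X\setminus F)\) shows that \(|u-\theta\cdot(h\circ\varphi)|\,\Leb^k\leq\beta_j\). Since \(z\) is a Lebesgue point of \(\theta\) and \(h\circ\varphi\) is continuous, it follows that
\[
\limsup_{i\to\infty}|u_{B(z,r_i)}-\theta(z)h(x)|\leq\mathcal M\beta_j(z)\leq|\theta(z)|/4,
\]
and likewise at \(z'\). Therefore every Lipschitz function \(h\colon\X\to[0,1]\) satisfies
\begin{equation}\label{eq:twopoint}
|\theta(z)h(x)-\theta(z')h(x')|\leq\frac{|\theta(z)|}2+cj^2r+c\int_U(\lip h)\,\kappa\circ\pi\,\d\|T\|.
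\end{equation}

\step{3}{Testing with the distance \(\sfd_E\).}
Let \(E\) be as in the statement, and define
\[
\tau\coloneqq\min\{1,\sfd_E(x,x')\}>0,\qquad g\coloneqq\big(1-\sfd_E(x,\cdot)/\tau\big)^+,\qquad m\coloneqq(\kappa\circ\pi)\|T\|\llcorner U+\delta_x+\delta_{x'}.
\]
The measure \(m\) is finite by \eqref{eq:kappa}, and it is concentrated on \(E\cup\{x,x'\}\). Let \(g^n\) be given by Corollary \ref{cor:approx}, with \(p=2\) and \(L=1/\tau\). Since \(x\) and \(x'\) are atoms of \(m\), we have \(g^n(x)\to1\) and \(g^n(x')\to0\). Taking \(h=g^n\) in \eqref{eq:twopoint} and letting \(n\to\infty\), we find
\[
\frac1{2j}\leq\frac{|\theta(z)|}2\leq cj^2r+\frac{cjr}\tau.
\]
As \(\tau\leq1\) and \(r\leq\sqrt k\,\sfd(x,x')\), this proves that
\begin{equation}\label{eq:trunc}
\min\{1,\sfd_E(x,x')\}\leq cj^3\,\sfd(x,x'),\quad\text{ for all }x,x'\in\varphi(A_j).
\end{equation}

\step{4}{Conclusion.}
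Exhaust \(\varphi(A_j)\), up to a \(\|T\|\)-negligible set, by countably many compact subsets on which the right-hand side of \eqref{eq:trunc} is less than \(1\). On each of them \eqref{eq:key} holds. Finally, replace each such set by the support of the restriction of \(\|T\|\) to it.
\end{proof}

\begin{lemma}[Cutting along a set that curves do not cross]\label{lem:cut}
Let \(T\) be a locally normal \(k\)-current, and let \(E\) be a Borel set carrying \(\|T\|\). Let \(A\) be a universally measurable set such that every curve running in \(E\) is contained either in \(A\) or in \(\X\setminus A\). Then \(\partial(T\llcorner A)=(\partial T)\llcorner A\). In particular, \(T\llcorner A\) is a piece of \(T\).
\end{lemma}
\begin{proof}
Fix \(f\in\LIP_{bs}(\X)\), \(\pi\in\LIP(\X)^{k-1}\), and \(\chi\in\LIP_{bs}(\X)\) equal to \(1\) on \(\spt f\). Define a \(1\)-current by \(R(g,h)\coloneqq T(\chi g,h,\pi)\). Its mass is concentrated on \(E\). By \eqref{eq:leibniz} it is normal, with
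\[
\partial R(h)=\partial T(\chi h,\pi)-T(\1_{\spt\chi}h,\chi,\pi).
\]
This is an identity between finite measures, so we may take \(h=\1_Af\). By locality we get \(\partial R(\1_Af)=\partial T(\1_Af,\pi)\).

Now let \(\eta\) be given by Theorem \ref{thm:PS}. Almost every curve runs in \(E\), so \(\1_A\) is constant along it. Hence
\[
\partial(T\llcorner A)(f,\pi)=R(\1_A,f)=\int\big[(\1_Af)(\gamma(1))-(\1_Af)(\gamma(0))\big]\,\d\eta(\gamma)=\partial R(\1_Af),
\]
which proves the claim.
\end{proof}

The support of \(T\) is the largest set \(Z\) in which every \(\sfd\)-ball has positive outer \(\|T\|\)-measure. We now impose the same requirement on the intrinsic balls.

\begin{definition}[Intrinsic support]
A set \(Z\subseteq\X\) is \textbf{\(T\)-thick} if, for all \(z\in Z\) and \(r>0\), the ball \(\{y\in Z:\ell_Z(z,y)<r\}\) is not \(\|T\|\)-negligible. Any union of \(T\)-thick sets is \(T\)-thick. The largest \(T\)-thick set is the \textbf{intrinsic support} of \(T\), denoted by \(\Y_T\).
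\end{definition}
Clearly \(\Y_T\subseteq\spt T\). For a general normal current this set may be empty, see Remark \ref{rmk:sharp}.

\begin{proposition}[Properties of the intrinsic support]\label{prop:support}
Let \(T\neq0\) be a rectifiable, locally normal \(k\)-current. Let \(\Y\coloneqq\Y_T\), and let \(F_n\), \(C_n\), \(\Sigma\) be as in Lemma \ref{lem:key}.
\begin{itemize}
\item[\rm(i)] Every non-constant curve running in \(\Y\) is contained in \(\Y\).
\item[\rm(ii)] We have \(\Sigma\subseteq\Y\), and \(\sfd\leq\ell_\Y\leq C_n\sfd\) on \(F_n\).
\item[\rm(iii)] The extended distance \(\ell_\Y\) is complete and separable. The set \(\Y\) is Borel in \(\X\), and \(\sfd\) and \(\ell_\Y\) induce the same Borel subsets of \(\Y\).
\item[\rm(iv)] We have \(\mu_T(\X\setminus\Y)=0\).
\item[\rm(v)] If \(T\) is set-indecomposable, then \(\sfd_E\) is finite on \(\Sigma\times\Sigma\) for every Borel set \(E\) carrying \(\|T\|\), and \(\ell_\Y\) is finite on \(\Y\times\Y\).
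\end{itemize}
\end{proposition}
\begin{proof}
(i) Let \(Z\) be the union of \(\Y\) and the image of the curve. Every point of \(Z\) is an \(\ell_Z\)-limit of points of \(\Y\), so every \(\ell_Z\)-ball contains an \(\ell_\Y\)-ball. Thus \(Z\) is \(T\)-thick, and \(Z=\Y\) by maximality.

(ii) Let \(Z\) be the union of \(\Sigma\) and the images of all non-constant curves running in \(\Sigma\). By \eqref{eq:key} with \(E=\Sigma\), we have \(\ell_Z\leq C_n\sfd\) on \(F_n\). Since \(F_n=\spt(\|T\|\llcorner F_n)\), no \(\ell_Z\)-ball centred in \(\Sigma\) is negligible. As \(\Sigma\) is \(\ell_Z\)-dense in \(Z\), the set \(Z\) is \(T\)-thick. Hence \(Z\subseteq\Y\) and \(\ell_\Y\leq\ell_Z\) on \(Z\).

(iii) By (ii), the set \(\Sigma\) is \(\ell_\Y\)-separable. It is also \(\ell_\Y\)-dense, because no ball is negligible. Next, let \((y_n)_n\subseteq\Y\) satisfy \(\ell_\Y(y_n,y_{n+1})<2^{-n}\). Concatenate curves in \(\Y\) of length less than \(2^{-n}\) joining consecutive points, and add the \(\sfd\)-limit \(y\) of the sequence as an endpoint. The resulting curve runs in \(\Y\). Hence \(y\in\Y\) by (i), and \(\ell_\Y(y_n,y)\to0\). This proves completeness. The remaining claims follow from the Lusin--Souslin theorem, applied to the continuous injection of the Polish space \((\Y,\min\{\ell_\Y,1\})\) into \(\X\).

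(iv) By (ii) we have \(T=T\llcorner\Y\). By (i), Lemma \ref{lem:cut} applies with \(E=A=\Y\), and it gives \(\partial T=(\partial T)\llcorner\Y\).

(v) For \(x\in F_n\), consider the analytic set \(A\coloneqq\{\sfd_E(x,\cdot)<\infty\}\). It contains \(F_n\), so \(T\llcorner A\neq0\). By Lemma \ref{lem:cut} and set-indecomposability, \(A\) carries \(\|T\|\). Any two such sets therefore intersect, which proves the first claim. Now take \(E=\Y\). By (i), \(\ell_\Y\) is finite on \(\Sigma\times\Sigma\), and by density it is finite on \(\Y\times\Y\).
\end{proof}

\section{Representation of the components on length spaces}\label{sec:lift}
It remains to show that a component is a current for the intrinsic distance, and that this change of distance creates neither mass nor boundary.

\begin{proposition}[Lifting to the intrinsic support]\label{prop:lift}
Let \(T\neq0\) be a rectifiable, locally normal, set-indecomposable \(k\)-current. Endow \(\Y\coloneqq\Y_T\) with the distance \(\ell_\Y\), and let \(\iota\colon\Y\to\X\) be the inclusion. Then there is a rectifiable, locally normal \(k\)-current \(S\) on \(\Y\) with \(\spt S=\Y\) and
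\[
\iota_\#S=T,\qquad\iota_\#\partial S=\partial T,\qquad\iota_\#\|S\|=\|T\|,\qquad\iota_\#\|\partial S\|=\|\partial T\|.
\]
If \(T\) is locally integral, then so is \(S\).
\end{proposition}
\begin{proof}
By Proposition \ref{prop:support}, \(\Y\) is a complete, separable metric space, and we may regard \(\|T\|\) and \(\|\partial T\|\) as Borel measures on it. Functions on \(\Y\) are extended by zero to \(\X\). Put \(p\coloneqq k+1\) and \(m\coloneqq w\mu_T\), with \(w\) as in Section \ref{sec:decomp}. On each \(\sfd\)-bounded set, \(\mu_T\) is at most a multiple of the finite measure \(m\). Let \(\mathcal B\) be the space of bounded Borel functions vanishing outside a \(\sfd\)-bounded set. It contains \(\LIP_{bs}(\X)\) and \(\LIP_{bs}(\Y)\).

\step{1}{Action on intrinsically Lipschitz functions.}
An \emph{approximation} of \(g\in\LIP_b(\Y)\) is a sequence \((g^n)_n\subseteq\LIP_b(\X)\) such that \(g^n\to g\) in \(L^p(m)\) and \((\lip g^n)_n\) is bounded in \(L^p(m)\). Approximations exist: by Proposition \ref{prop:support}(i), Corollary \ref{cor:approx} applies to \(g\) with \(E=\Y\) and \(L=\Lip(g)\).

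Let \(R\) be either \(T\) or \(\partial T\), and let \(l\leq k\) be its dimension. For \(f\in\mathcal B\) and \(g\in\LIP_b(\Y)^l\), choose approximations of the \(g_i\) and set
\[
\bar R(f,g)\coloneqq\lim_{n\to\infty}R(f,g_1^n,\ldots,g_l^n).
\]
If \(f\in\LIP_{bs}(\X)\), the limit exists by \eqref{eq:diff} and H\"older's inequality. Moreover, \eqref{eq:lip} gives \(|R(f,g^n)|\leq C\|f\|_{L^p(m)}\) for all \(f\) vanishing outside a given bounded set, with \(C\) independent of \(n\) and \(f\). By density, the limit exists for every \(f\in\mathcal B\). The same bound shows that
\begin{equation}\label{eq:joint}
R(f^n,g^n)\to\bar R(f,g)
\end{equation}
whenever \(f^n\to f\) in \(L^p(m)\) and the \(f^n\in\mathcal B\) vanish outside a common bounded set.

By interlacing sequences, we see that the limit does not depend on the approximations. Consequently \(\bar R\) is multilinear, and \(\bar R(f,\pi|_\Y)=R(f,\pi)\) for \(\pi\in\LIP_b(\X)^l\).

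\step{2}{The axioms of a current.}
Using the approximations of Corollary \ref{cor:approx} in \eqref{eq:lip}, we get
\begin{equation}\label{eq:massbar}
|\bar R(f,g)|\leq\int|f|\prod_iG_i\,\d\|R\|\leq\prod_i\Lip(g_i)\int|f|\,\d\|R\|.
\end{equation}
Since \(G_i\) vanishes a.e.\ on each level set of \(g_i\), we have \(\bar R(f,g)=0\) if some \(g_i\) is constant on \(\Y\cap\{f\neq0\}\). This is locality.

Let \(f\in\LIP_{bs}(\X)\), and let \(g,g'\in\LIP_b(\Y)^l\) have \(L\)-Lipschitz entries. The same approximations, used in \eqref{eq:diff}, give
\[
|\bar R(f,g)-\bar R(f,g')|\leq\big(\sup|f|+\Lip(f)\big)(2L)^{l-1}\sum_i\int_{\spt f}|g_i-g'_i|\,\d\mu_T.
\]
By dominated convergence, \(\bar R(f,\cdot)\) is continuous along pointwise convergent sequences which are uniformly bounded and uniformly Lipschitz. By \eqref{eq:massbar} and density in \(L^1(\|R\|)\), this remains true for all \(f\in\mathcal B\).

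For \(f\in\LIP_{bs}(\Y)\) and \(g\in\LIP(\Y)^l\), define \(\bar R(f,g)\) by replacing each \(g_i\) with a bounded Lipschitz function which agrees with it on \(\spt f\), such as a truncation. By locality, the choice is irrelevant. A pointwise convergent, uniformly Lipschitz sequence is uniformly bounded on \(\spt f\), so it can be truncated at a common level, and continuity is preserved. We thus obtain local currents \(S\coloneqq\bar T\) and \(S'\coloneqq\overline{\partial T}\) on \(\Y\), with
\begin{equation}\label{eq:upper}
\|S\|\leq\|T\|,\qquad\|S'\|\leq\|\partial T\|.
\end{equation}

\step{3}{The boundary of \(S\) is \(S'\).}
Let \(f\in\LIP_{bs}(\Y)\) and \(g\in\LIP_b(\Y)^{k-1}\), with approximations \(f^n\) and \(g^n\). Take \(\chi\in\LIP_{bs}(\X)\) and \(\chi'\in\LIP_{bs}(\Y)\), both equal to \(1\) on \(\{f\neq0\}\). By \eqref{eq:leibniz},
\[
\partial T(\chi f^n,g^n)=T(\chi,f^n,g^n)+T(\1_{\spt\chi}f^n,\chi,g^n).
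\]
Passing to the limit by \eqref{eq:joint}, we obtain \(S'(f,g)=\bar T(\chi,f,g)+\bar T(f,\chi|_\Y,g)\). The last term vanishes by locality. Also \(\bar T(\chi-\chi',f,g)=0\), because \(f=0\) on \(\{\chi\neq\chi'\}\). Hence \(S'(f,g)=S(\chi',f,g)=\partial S(f,g)\). Unbounded \(g\) are handled by truncation. In particular, \(S\) is locally normal.

\step{4}{Pushforward and mass.}
Let \(\pi\in\LIP(\X)^k\). By Step 1 and locality, \(S(f,\pi|_\Y)=T(f,\pi)\) for every \(f\in\LIP_{bs}(\Y)\). These functions are dense in \(L^1(\|T\|)\), so by \eqref{eq:upper} the identity extends to all \(f\in L^1(\|T\|)\). Thus \(\iota_\#S=T\). Since \(\iota\) is \(1\)-Lipschitz, we deduce \(\|T\|\leq\iota_\#\|S\|\), and equality follows from \eqref{eq:upper}. The same argument applies to \(\partial S=S'\). As \(\Y\) is \(T\)-thick, we conclude that \(\spt S=\Y\).

\step{5}{Rectifiability.}
The measure \(\|S\|\) is concentrated on \(\bigcup_nF_n\), and \(\iota\) is bi-Lipschitz on each \(F_n\) by Proposition \ref{prop:support}(ii). By Step 4, \(\iota_\#(S\llcorner F_n)=T\llcorner F_n\). Hence \(S\llcorner F_n\) is the image of \(T\llcorner F_n\) under the bi-Lipschitz map \((\iota|_{F_n})^{-1}\). It follows that \(S\) is rectifiable, and that it is integer-rectifiable if \(T\) is.
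\end{proof}

We can now state our main result.

\begin{theorem}[Decomposition into length spaces]\label{thm:main}
Let \((\X,\sfd)\) be a complete metric space, let \(k\geq1\), and let \(T\) be a locally integral \(k\)-current in \(\X\). Then there is an at most countable family of non-zero, indecomposable, locally integral \(k\)-currents \(T_i\) such that
\[
T=\sum_iT_i,\qquad\|T\|=\sum_i\|T_i\|,\qquad\|\partial T\|=\sum_i\|\partial T_i\|.
\]
Moreover, for every \(i\) the following hold.
\begin{itemize}
\item[\rm(i)] The intrinsic support \(\Y_i\subseteq\spt T_i\) is a Borel set, and \((\Y_i,\ell_{\Y_i})\) is a complete, separable length space.
\item[\rm(ii)] There is a locally integral \(k\)-current \(S_i\) on \((\Y_i,\ell_{\Y_i})\), with \(\spt S_i=\Y_i\), such that the inclusion \(\iota_i\colon\Y_i\to\X\) satisfies
\[
(\iota_i)_\#S_i=T_i,\qquad(\iota_i)_\#\|S_i\|=\|T_i\|,\qquad(\iota_i)_\#\|\partial S_i\|=\|\partial T_i\|.
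\]
\item[\rm(iii)] There is a set \(\Sigma_i\subseteq\Y_i\) carrying \(\|T_i\|\) such that, for all \(x,y\in\Sigma_i\) and every \(\|T_i\|\)-negligible set \(N\), some Lipschitz curve in \(\Y_i\) joins \(x\) to \(y\) and spends zero length in \(N\).
\end{itemize}
If \(T\) is only rectifiable and locally normal, the same holds with set-indecomposable currents \(T_i=T\llcorner A_i\), and with rectifiable, locally normal currents \(S_i\).
\end{theorem}
\begin{proof}
Take the decomposition given by Theorem \ref{thm:decomp}. In both cases its elements are set-indecomposable. Then (i) follows from Proposition \ref{prop:support}(iii),(v), and (ii) is Proposition \ref{prop:lift}. For (iii), we may assume that \(N\) is Borel, and we apply Proposition \ref{prop:support}(i),(v) with \(E=\Y_i\setminus N\).
\end{proof}
If \(T\in\mathscr I_k(\X)\), then \(S_i\in\mathscr I_k(\Y_i)\) and \({\sf N}(T)=\sum_i{\sf N}(T_i)=\sum_i{\sf N}(S_i)\). Thus Theorem \ref{thm:main} contains \cite[Theorem 3.2]{BDP}.

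\begin{remark}\label{rmk:sharp}{\rm
The following examples delimit the statement.
\begin{itemize}
\item[(i)] Rectifiability cannot be dropped. Let \(\sigma\) be a non-atomic probability measure on a Cantor set in \(\R\), and consider the normal cycle \(T\coloneqq\int\cur{\{t\}\times\mathbb S^k}\,\d\sigma(t)\) in \(\R^{k+2}\). Every non-zero piece of \(T\) can be cut along a gap of the Cantor set, so none is set-indecomposable. Every curve in \(\spt T\) stays in a single sphere, which is negligible, so \(\Y_T=\emptyset\).
\item[(ii)] With real multiplicities one cannot ask for components having no non-trivial pieces at all, since \(T/2\) is always a piece of \(T\).
\item[(iii)] The set \(\Y_i\) cannot be replaced by \(\spt T_i\), and it need not be compact. In \(\R^3\), take a smooth spiral of infinite length accumulating on a circle. Let \(\Gamma\) be the smooth boundary of a thin tube around it, with radius decaying so fast that \(\Gamma\) is embedded and has finite area. The integral cycle \(T=\cur\Gamma\) is indecomposable by the constancy theorem. Its support is the union of \(\Gamma\) and the circle, which is compact but not path-connected. Its intrinsic support is \(\Gamma\), which has infinite intrinsic diameter.\fr
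\end{itemize}
}\end{remark}

\section{Applications}\label{sec:appl}
We first compare the currents of a space with those of its length space, and then return to dimension one.

\subsection{Integral currents and the induced length distance}
Let \((\X,\sfd)\) be any complete metric space, and let \(\hat\sfd\) be a complete distance on \(\X\) with
\[
\sfd\leq\hat\sfd\leq\ell_\X.
\]
One can always take \(\hat\sfd=\min\{\ell_\X,1+\sfd\}\), which agrees with \(\ell_\X\) at distances below \(1\). If \(\ell_\X\) is finite, one can take \(\hat\sfd=\ell_\X\). Write \(\hat\X\coloneqq(\X,\hat\sfd)\), and let \(j\colon\hat\X\to\X\) be the identity map. In general \(j\) is not a homeomorphism.

\begin{corollary}\label{cor:length}
For every \(k\geq0\), the map \(j_\#\colon\mathscr I_k(\hat\X)\to\mathscr I_k(\X)\) is bijective, and \(\|j_\#S\|=j_\#\|S\|\) for all \(S\in\mathscr I_k(\hat\X)\). Thus \(j_\#\) is a mass-preserving isomorphism of chain complexes.
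\end{corollary}
\begin{proof}
The case \(k=0\) is trivial, so let \(k\geq1\).

\step{1}{Surjectivity.}
Apply Theorem \ref{thm:main} to \(T\in\mathscr I_k(\X)\). Since \(\hat\sfd\leq\ell_{\Y_i}\) on \(\Y_i\), the inclusions \(\Y_i\to\hat\X\) are \(1\)-Lipschitz. The images of the \(S_i\) are integral currents in \(\hat\X\) with summable normal masses. Their sum \(S\in\mathscr I_k(\hat\X)\) satisfies \(j_\#S=T\).

\step{2}{Preservation of mass.}
Let \(S\in\mathscr I_k(\hat\X)\). We regard \(S\) as a current on the Polish space \(W\coloneqq\spt S\subseteq\hat\X\), and \(j_\#S\) as a current on the \(\sfd\)-closure \(\X_0\) of \(W\), which is separable. By the Lusin--Souslin theorem, \(j\) maps Borel subsets of \(W\) to Borel sets. Put \(m\coloneqq j_\#\mu_S\), so that \(\|j_\#S\|\leq j_\#\|S\|\leq m\).

Let \(g\in\LIP_b(\hat\X)^k\). On \(\X_0\), each \(g_i\) is \(m\)-measurable. Since \(\hat\sfd\leq\ell_\X\), it satisfies the assumption of Corollary \ref{cor:approx} with \(E=\X_0\) and \(L=\Lip(g_i)\). Let \(g^n_i\) be the resulting functions, for \(p=k+1\). We have \(\lip(g^n_i\circ j)\leq(\lip g^n_i)\circ j\) on \(W\). For \(f\in\LIP_{bs}(W)\), extended by zero, we apply \eqref{eq:diff} to \(S\) and \eqref{eq:lip} to \(j_\#S\), and obtain
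\[
|S(f,g)|=\lim_{n\to\infty}|S(f,g^n\circ j)|=\lim_{n\to\infty}|j_\#S(f,g^n)|\leq\prod_i\Lip(g_i)\int|f|\,\d\|j_\#S\|.
\]
Hence \(j_\#\|S\|\leq\|j_\#S\|\), so the two measures coincide. In particular, \(j_\#\) is injective.
\end{proof}
Consequently \(\X\) and \(\hat\X\) have the same homology of integral currents, the same flat norms and filling volumes, and the same mass-minimising integral currents. No quasiconvexity assumption is needed.

\subsection{Indecomposable \texorpdfstring{\(1\)}{1}-currents of infinite mass}
For \(k=1\) the components can be listed. In the case of finite mass this is \cite[Corollary 5.6]{BDP}, on which we build.

\begin{corollary}\label{cor:one}
Every non-zero, indecomposable, locally integral \(1\)-current \(T\) has the form \(\cur\gamma\), where \(\gamma\) is an injective arc-length parametrisation defined on a compact interval, a circle, a closed half-line or \(\R\), and preimages of bounded sets under \(\gamma\) are bounded. Hence every locally integral \(1\)-current has a decomposition into such curves.
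\end{corollary}
\begin{proof}
The second claim follows from the first and Theorem \ref{thm:main}. For the first, by \cite[Corollary 5.6]{BDP} we may assume that \(\spt T\) is unbounded. Then \(T\) has no non-zero locally integral piece with bounded support.

\step{1}{Long arcs.}
Fix \(x_0\in\spt T\). By slicing, there are open balls \(B_n\) centred at \(x_0\), with radii larger than \(1\) and tending to infinity, such that \(T\llcorner B_n\in\mathscr I_1(\X)\). Inside \(B_n\), the boundary of this current agrees with \(\partial T\) and is a finite sum of Dirac masses with integer coefficients. By \cite[Theorem 5.3]{BDP}, \(T\llcorner B_n\) has a decomposition into injective curves and injective loops. Choose one of them, \(\gamma_n\colon[a_n,b_n]\to\X\), which meets \(B(x_0,1)\), and parametrise it by arc-length with \(\gamma_n(0)\in B(x_0,1)\). For every compact interval \(J\subseteq[a_n,b_n]\),
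\begin{equation}\label{eq:arc}
\big\|\cur{\gamma_n|_J}\big\|=(\gamma_n)_\#(\Leb^1\llcorner J),\qquad\|T\|=\big\|\cur{\gamma_n|_J}\big\|+\big\|T-\cur{\gamma_n|_J}\big\|.
\end{equation}
Each atom of \(\partial\cur{\gamma_n}\) in \(B_n\) is an atom of \(\partial T\) with the same sign. If \(\gamma_n\) were a loop, or had both endpoints in \(B_n\), then \(\cur{\gamma_n}\) would be a piece of \(T\), which is excluded. Hence \(b_n-a_n\to\infty\).

\step{2}{Passing to the limit.}
Along a subsequence, \(a_n\to a\) and \(b_n\to b\), and at least one of these limits is infinite. On bounded intervals the \(\gamma_n\) stay in a bounded set, and the measures \((\gamma_n)_\#\Leb^1\leq\|T\|\) are uniformly tight there. By the Arzel\`a--Ascoli lemma \cite[Lemma 2.6]{BDP}, a further subsequence converges locally uniformly on \((a,b)\) to a \(1\)-Lipschitz map \(\gamma\). Extend \(\gamma\) to the closure \(I\) of \((a,b)\) in \(\R\).

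Let \(J\subseteq(a,b)\) be a compact interval, and let \(B\) be a large open ball. Lower semicontinuity of mass and \eqref{eq:arc} give
\[
\big\|\cur{\gamma|_J}\big\|(B)\leq\Leb^1(J),\qquad\big\|T-\cur{\gamma|_J}\big\|(B)\leq\|T\|(B)-\Leb^1(J).
\]
By the triangle inequality, both are equalities. So \eqref{eq:arc} holds for \(\gamma\), first for these \(J\) and then for all compact intervals \(J\subseteq I\). In particular \(\gamma_\#(\Leb^1\llcorner I)\leq\|T\|\). Preimages of bounded sets thus have finite measure, and they are bounded because \(\gamma\) is \(1\)-Lipschitz. Therefore \(\cur\gamma\) is locally integral and \(\|T\|=\|\cur\gamma\|+\|T-\cur\gamma\|\).

\step{3}{Conclusion.}
If \(a\) is finite, then \(\gamma_n(a_n)\to\gamma(a)\). For large \(n\) these points are negative atoms of \(\partial T\), of which there are finitely many in any bounded set. So \(\gamma(a)\) is a negative atom of \(\partial T\). The case of finite \(b\) is symmetric, and \(\partial\cur\gamma=0\) if \(I=\R\). In all cases \(\cur\gamma\) is a non-zero piece of \(T\), whence \(T=\cur\gamma\). Finally, \(\gamma\) is injective, since a closed subarc would give a non-zero piece with bounded support.
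\end{proof}
Such a map \(\gamma\) is a homeomorphism onto \(\spt T\), so the intrinsic distance on its image is the arc-length distance. Hence, for locally integral \(1\)-currents, the length spaces in Theorem \ref{thm:main} are isometric to compact intervals, circles, half-lines or lines.

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).
\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).
\bibitem{ARV} L.~Ambrosio, F.~Renzi and F.~Vitillaro, \emph{The superposition principle for local 1-dimensional currents}, arXiv:2503.18157.
\bibitem{BCS} G.~Basso, P.~Creutz and E.~Soultanis, \emph{Filling minimality and Lipschitz-volume rigidity of convex bodies among integral current spaces}, J. Reine Angew. Math. 805 (2023).
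\bibitem{BDP} P.~Bonicatto, G.~Del Nin and E.~Pasqualetto, \emph{Decomposition of integral metric currents}, J. Funct. Anal. 282 (2022); arXiv:2104.07593.
\bibitem{BLP} P.~Bonicatto, P.~Lahti and E.~Pasqualetto, \emph{A topological characterization of indecomposable sets of finite perimeter}, arXiv:2512.18319.
\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{DCP} G.~De Cecco and G.~Palmieri, \emph{Integral distance on a Lipschitz Riemannian manifold}, Math. Z. 207 (1991).
\bibitem{DP} G.~Del Nin and R.~Perales, \emph{Rigidity of mass-preserving 1-Lipschitz maps from integral current spaces into \(\R^n\)}, arXiv:2210.06406.
\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2012.01892.
\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.
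\bibitem{GM} M.~Goldman and B.~Merlet, \emph{Set-decomposition of normal rectifiable \(G\)-chains via an abstract decomposition principle}, arXiv:2212.04752.
\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{Iko} T.~Ikonen, \emph{Pushforward of currents under Sobolev maps}, arXiv:2303.15003.
\bibitem{LW} U.~Lang and S.~Wenger, \emph{The pointed flat compactness theorem for locally integral currents}, Comm. Anal. Geom. 19 (2011).
\bibitem{Men} U.~Menne, \emph{Weakly differentiable functions on varifolds}, Indiana Univ. Math. J. 65 (2016); arXiv:1411.3287.
\bibitem{PS1} E.~Paolini and E.~Stepanov, \emph{Decomposition of acyclic normal currents in a metric space}, J. Funct. Anal. 262 (2012).
\bibitem{PS2} E.~Paolini and E.~Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. 264 (2013).
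\bibitem{PeS} R.~Perales and C.~Sormani, \emph{Monotone sequences of metric spaces with compact limits}, arXiv:2406.18795.
\bibitem{Por} J.~W.~Portegies, \emph{Semicontinuity of eigenvalues under intrinsic flat convergence}, arXiv:1401.5017.
\end{thebibliography}
\end{document}
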